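\documentclass[a4paper,leqno,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\qm}{\mathbf{q}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vepsm}{{\boldsymbol\varepsilon}}

\title{Commutators and factoriality of multiparameter\\ right-angled Hecke operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{MSC classification:} 46L10; 20C08, 20F55, 47L10}
\footnotetext{\textit{Keywords:} Hecke von Neumann algebra, factor, right-angled Coxeter group, $\ell^r$-convolution algebra}}

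\noindent\textbf{Abstract}.
We give a short and elementary proof of the theorem of Raum and Skalski describing the centres of right-angled multiparameter Hecke von Neumann algebras and of their $\ell^r$-analogues. Instead of computing the coefficients of a central vector, we multiply it by the commutator of two generators and show that the result is a scalar multiple of this commutator. The argument treats all parameters at once, needs no induction on the rank, and applies to every central vector vanishing at infinity.

\section{Introduction}
\label{sec:introduction}

The group algebra of a Coxeter group $W$ belongs to a family of Hecke algebras $\CC_\qm[W]$, each of which acts boundedly on the spaces $\ell^r(W)$. We write $\cN_\qm^r(W)$ for the bicommutant of this action. For $r=2$ one obtains the Hecke von Neumann algebras, which come from the weighted $\mathrm{L}^2$-cohomology of Coxeter groups and buildings \cite{dymara,ddjo}.

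For right-angled $W$, the centres of these algebras are known. Garncarek computed them for a single parameter and $r=2$ \cite{garncarek}, and Caspers, Klisse and Larsen proved factoriality for a range of multiparameters \cite{ckl}. The general answer is the following theorem of Raum and Skalski \cite[Theorem A]{rs}, of which this article gives a new proof. Coxeter systems have finite rank throughout, as in \cite{rs}. For $\vepsm\in\{-1,1\}^S$ and a reduced expression $w=s_1\dotsm s_n$ we put
\begin{gather*}
  q_{w,\vepsm}=\prod_{i=1}^n \veps_{s_i}q_{s_i}^{\veps_{s_i}}
  \qquad\text{and}\qquad
  q_w=\prod_{i=1}^n q_{s_i}.
\end{gather*}

\begin{introtheorem}[Raum--Skalski]
  \label{thm:factoriality}
  Suppose that $(W,S)$ is an irreducible right-angled Coxeter system with $|S|\geq 3$, that $\qm\in\RR_{>0}^S$ and that $r\in[1,\infty)$. Let $r'$ be conjugate to $r$, let $\tilde r=\min\{r,r'\}$ and put
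  \begin{gather*}
    \tilde C=\Bigl\{\vepsm\in\{-1,1\}^S \Bigm| \sum_{w\in W}|q_{w,\vepsm}|^{\tilde r/2}<\infty\Bigr\}.
  \end{gather*}
  Then there is a decomposition
  \begin{gather*}
    \cN_\qm^r(W)=M\oplus\bigoplus_{\vepsm\in\tilde C}\CC P_\vepsm
  \end{gather*}
  in which $M$ is a factor, meaning that its centre is one-dimensional, and $P_\vepsm$ is a rank one projection onto the Hecke eigenvectors of weight $(\veps_sq_s^{\veps_s/2})_{s\in S}$. For $\qm\in(0,1]^S$, the algebra $\cN_\qm^r(W)$ is thus a factor exactly when $\sum_{w\in W}q_w^{\tilde r/2}$ diverges.
\end{introtheorem}

In \cite{rs} the theorem is stated for $\qm\in(0,1]^S$ and $r>1$, restrictions which play no role here. The weight is printed there with exponent $r/2$. This should read $1/2$, as in \cite[Proposition 2.3]{rs}, since the eigenvalues of the generators do not depend on $r$.

The substance of Theorem \ref{thm:factoriality} is the classification of Hecke central vectors, that is, vectors on which the left and right actions of $\CC_\qm[W]$ agree. Extending Garncarek's method, Raum and Skalski find the coefficients of such a vector on double cosets of infinite dihedral subgroups by solving a system of recurrences. The solutions depend on how the parameters are ordered, and they are assembled by an induction on the Coxeter graph with three base cases and two kinds of reduction step.

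For $r=2$ there is a second approach, through graph products. Charlesworth, Jekel and Nelson recently obtained the type decomposition of arbitrary graph products of von Neumann algebras \cite{cjn}, whose atoms had been classified in \cite{cj}. They cut a central element by the projection onto the diffuse part of a subalgebra associated with one or two vertices, and localise the result to smaller and smaller subgraphs. On the summand left over, the vertex algebras are shown to commute. Their much more general theorem relies on the bimodule decompositions of \cite{cdhjkn}, an averaging argument from free probability, and Ueda's theorem on free products \cite{ueda}.

The proof below uses only Tits' solution of the word problem and the standard description of the Hecke algebra. It classifies central vectors under a weaker hypothesis than the summability assumed in \cite[Theorem 3.13]{rs}.

\begin{introtheorem}
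  \label{thm:central-vectors}
  Let $(W,S)$ and $\qm$ be as in Theorem \ref{thm:factoriality}, and let $E$ be $c_0(W)$ or one of the spaces $\ell^r(W)$, $r\in[1,\infty)$. The space of Hecke central vectors in $E$ is spanned by $\delta_e$ and the Hecke eigenvectors which belong to $E$.
\end{introtheorem}

Our strategy is to replace a central vector $\xi$ by $X\xi$, where $X=T_sT_t-T_tT_s$. The quadratic relations give $T_sXT_s=T_tXT_t=-X$, an identity in which the parameters no longer appear. It lets us conjugate coefficients of $X\xi$ to infinity, as one does for groups with infinite conjugacy classes, and we find that $X\xi$ is supported on a proper special subgroup. If $Y$ is a second such commutator, comparing coefficients in $XT_w(Y\xi)=(X\xi)T_wY$ for one suitable $w$ gives $Y\xi=cY$, with $c$ independent of $Y$. So $\xi-c\delta_e$ is annihilated by all commutators, and is therefore a sum of joint eigenvectors.

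Several ingredients have precedents. Studying central vectors along dihedral double cosets is Garncarek's idea \cite{garncarek}. The description of Hecke eigenvectors and the use of duality to obtain the exponent $\tilde r$ come from \cite{rs}, and we include proofs of both. The closest argument in outline is that of \cite{cjn}: our $X$ is an algebraic substitute for their projection onto a diffuse summand. The identity $T_sXT_s=-X$ rephrases the fact that the commutator of two involutions anticommutes with both, which is familiar from the theory of two projections \cite{halmos}. Walks covering the Coxeter graph were used by Klisse for Hecke $\mathrm{C}^*$-algebras \cite{klisse}. Finally, deducing linear dependence from an identity $axb=bxa$ is the pattern of Martindale's lemma on prime rings \cite{martindale}.

The article has three sections. Section \ref{sec:preliminaries} fixes notation and records two elementary lemmas. In Section \ref{sec:factoriality} we prove Theorem \ref{thm:central-vectors} and deduce Theorem \ref{thm:factoriality}.

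\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Coxeter systems}
\label{sec:coxeter-systems}

Our reference is \cite{davis}. From now on $(W,S)$ is a \emph{right-angled Coxeter system}: the group $W$ is presented by a finite set $S$ of involutions, some pairs of which are required to commute. The \emph{Coxeter graph} has vertex set $S$, two letters being adjacent when they do not commute. The system is \emph{irreducible} if this graph is connected. We write $|w|$ for the word length of $w\in W$, and $W_J$ for the \emph{special subgroup} generated by $J\subset S$.

For right-angled systems, Tits' solution of the word problem \cite[Theorem 3.4.2]{davis} says the following.
\begin{itemize}
\item[(T1)] A word fails to be reduced if and only if it has two occurrences of some letter $a$ such that all letters between them commute with $a$.
\item[(T2)] Any two reduced expressions of an element are related by successive interchanges of neighbouring commuting letters.
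\end{itemize}
In particular, all reduced expressions of $w$ contain the same letters, which we call the \emph{letters of $w$}, and $w\in W_J$ exactly when they all lie in $J$. Moreover, a word in which no two neighbouring letters commute is reduced, and it is the only reduced expression of the element it represents. We say that $w$ \emph{starts} or \emph{ends} with $a\in S$ if one of its reduced expressions does.

\begin{lemma}
  \label{lem:no-cancellation}
  Let $J,K\subset S$, and suppose that $w\in W$ neither starts with a letter from $J$ nor ends with a letter from $K$. Let $v\in W_J$ and $v'\in W_K$. If $v'$ does not start with a letter that commutes with all letters of $w$, then $|vwv'|=|v|+|w|+|v'|$.
\end{lemma}
\begin{proof}
  Concatenate reduced expressions of $v$, $w$ and $v'$. If the result is not reduced, take two occurrences of a letter $a$ as in (T1). They lie in different factors. If these are $v$ and $w$, then $a\in J$ and $w$ starts with $a$. If they are $w$ and $v'$, then $a\in K$ and $w$ ends with $a$. If they are $v$ and $v'$, then $v'$ starts with $a$, and $a$ commutes with all letters of $w$. All three possibilities were excluded.
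\end{proof}

\subsection{Generic Hecke algebras}
\label{sec:hecke-algebras}

We refer to \cite[Chapter 19]{davis}, and use the normalisation of \cite{garncarek,rs}. Fix $\qm\in\RR_{>0}^S$ and put $p_s=q_s^{1/2}-q_s^{-1/2}$. The \emph{Hecke algebra} $\cH=\CC_\qm[W]$ has generators $T_s$, $s\in S$, and relations
\begin{gather*}
  T_s^2=1+p_sT_s,
  \qquad\qquad
  T_sT_t=T_tT_s \quad\text{if } st=ts.
\end{gather*}
The first relation has the distinct roots $q_s^{1/2}$ and $-q_s^{-1/2}$, and it shows that $T_s$ has inverse $T_s-p_s$. The products $T_w=T_{s_1}\dotsm T_{s_n}$, for $w=s_1\dotsm s_n$ reduced, form a basis $(T_w)_{w\in W}$ of $\cH$. We have $T_vT_w=T_{vw}$ whenever $|vw|=|v|+|w|$.

We identify $T_w$ with $\delta_w$, so that $\cH$ consists of the finitely supported functions on $W$. Multiplication by a generator then takes the form
\begin{align*}
  (T_s\xi)(w)&=\xi(sw)+p_s\mathbf{1}_{|sw|<|w|}\,\xi(w),\\
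  (\xi T_s)(w)&=\xi(ws)+p_s\mathbf{1}_{|ws|<|w|}\,\xi(w).
\end{align*}
These formulas are continuous for pointwise convergence, so they make the space $\CC^W$ of all functions an $\cH$-bimodule, in which products can be expanded term by term. Each of the two operators is a permutation plus a bounded diagonal operator. Hence $\cH$ acts boundedly from both sides on $c_0(W)$ and on every $\ell^r(W)$. By definition, $\cN_\qm^r(W)$ is the bicommutant in $\mathcal{B}(\ell^r(W))$ of the left action.

We use the bilinear pairing $\langle\xi,\theta\rangle=\sum_w\xi(w)\theta(w)$, defined when one argument is finitely supported or when the arguments lie in $\ell^r(W)$ and $\ell^{r'}(W)$. Both operators above have symmetric matrices, so that
\begin{gather}
  \label{eq:symmetry}
  \langle T_s\xi,\theta\rangle=\langle\xi,T_s\theta\rangle
  \qquad\text{and}\qquad
  \langle \xi T_s,\theta\rangle=\langle\xi,\theta T_s\rangle.
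\end{gather}

A function $\xi\in\CC^W$ is \emph{Hecke central} if $x\xi=\xi x$ for all $x\in\cH$. A \emph{Hecke eigenvector} is a joint eigenvector of the left multiplications by $T_s$, $s\in S$, and its \emph{weight} is its family of eigenvalues. By the presentation of $\cH$, the possible weights are given by the characters
\begin{gather*}
  \chi_\vepsm\colon\cH\to\CC,
  \qquad
  \chi_\vepsm(T_s)=\veps_sq_s^{\veps_s/2},
  \qquad
  \vepsm\in\{-1,1\}^S.
\end{gather*}
Define $\eta_\vepsm\in\CC^W$ by $\eta_\vepsm(w)=\chi_\vepsm(T_w)$. It is real-valued, and $|\eta_\vepsm(w)|=|q_{w,\vepsm}|^{1/2}$.

\begin{lemma}
  \label{lem:eigenvectors}
  The function $\eta_\vepsm$ is Hecke central, and its non-zero multiples are exactly the Hecke eigenvectors in $\CC^W$ of weight $(\chi_\vepsm(T_s))_{s\in S}$.
\end{lemma}
\begin{proof}
  We have $\langle\eta_\vepsm,x\rangle=\chi_\vepsm(x)$ for $x\in\cH$, so \eqref{eq:symmetry} gives $T_s\eta_\vepsm=\chi_\vepsm(T_s)\eta_\vepsm=\eta_\vepsm T_s$. Conversely, an eigenvector $\eta$ of this weight satisfies $\eta(w)=\langle\eta,T_w\rangle=\langle T_{w^{-1}}\eta,\delta_e\rangle=\eta_\vepsm(w)\eta(e)$.
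\end{proof}

\section{Factoriality}
\label{sec:factoriality}

Write $[T_s,T_t]=T_sT_t-T_tT_s$. For a Hecke central vector $\xi\in c_0(W)$, we restrict the support of $[T_s,T_t]\xi$ in Section \ref{sec:analytic} and identify this vector in Section \ref{sec:combinatorial}. Both theorems follow in Section \ref{sec:proofs}.

\subsection{Analytic aspects: conjugating to infinity}
\label{sec:analytic}

\begin{lemma}
  \label{lem:support}
  Let $s,t,u\in S$ be distinct letters such that $t$ commutes with neither $s$ nor $u$. If $\xi\in c_0(W)$ is Hecke central, then $[T_s,T_t]\xi$ is supported on $W_{S\setminus\{u\}}$.
\end{lemma}
\begin{proof}
  Put $X=[T_s,T_t]$ and $\zeta=X\xi\in c_0(W)$. The quadratic relation gives
  \begin{gather*}
    T_sXT_s=(1+p_sT_s)T_tT_s-T_sT_t(1+p_sT_s)=-X,
  \end{gather*}
  and likewise $T_tXT_t=-X$. Since $\xi$ is central, $T_a\zeta T_a=T_aXT_a\xi=-\zeta$ for $a\in\{s,t\}$. By \eqref{eq:symmetry}, this says that
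  \begin{gather}
    \label{eq:conjugation}
    \langle\zeta,T_axT_a\rangle=-\langle\zeta,x\rangle
    \qquad\text{for all } x\in\cH \text{ and } a\in\{s,t\}.
  \end{gather}
  Let $D=W_{\{s,t\}}$, and let $\cH_D$ be the subalgebra spanned by $T_d$, $d\in D$.

  Suppose that $u$ is a letter of $g\in W$. We must show that $\zeta(g)=0$. Removing the letters $s$ and $t$ from both ends of $g$ for as long as possible, we write $T_g=T_dT_wT_{d'}$, where $d,d'\in D$ and $w$ neither starts nor ends with $s$ or $t$. Note that $u$ is a letter of $w$. Equation \eqref{eq:conjugation} can be read as $\langle\zeta,xT_a\rangle=-\langle\zeta,T_a^{-1}x\rangle$, and $T_a^{-1}\in\cH_D$. Applying this once for each letter in a reduced expression of $d'$, we find $y\in\cH_D$ such that
  \begin{gather*}
    \zeta(g)=\langle\zeta,T_dT_wT_{d'}\rangle=\langle\zeta,yT_w\rangle.
  \end{gather*}

  Let $d_n=tst\dotsm$ be the alternating word of length $n\geq1$. It starts only with $t$, which does not commute with the letter $u$ of $w$. So Lemma \ref{lem:no-cancellation}, with $J=K=\{s,t\}$, gives $|vwd_n|=|v|+|w|+n$ for all $v\in D$. Put $y_n=T_{d_n^{-1}}\,y\in\cH_D$. Applying \eqref{eq:conjugation} $n$ times, we obtain
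  \begin{gather*}
    (-1)^n\zeta(g)=\langle\zeta,y_nT_wT_{d_n}\rangle=\sum_{v\in D}y_n(v)\,\zeta(vwd_n).
  \end{gather*}
  Let $\kappa$ be the norm of right multiplication by $y$ on $\ell^1(W)$. As $T_{d_n^{-1}}$ is a unit vector of $\ell^1(W)$, we have $\|y_n\|_1\leq\kappa$ for every $n$. Therefore
  \begin{gather*}
    |\zeta(g)|\leq\kappa\sup_{|h|\geq n}|\zeta(h)|,
  \end{gather*}
  and the right-hand side tends to zero as $n\to\infty$.
\end{proof}

\subsection{Combinatorial aspects: a walk in the Coxeter graph}
\label{sec:combinatorial}

\begin{proposition}
  \label{prop:commutators}
  Suppose that $(W,S)$ is irreducible with $|S|\geq3$, and let $\xi\in c_0(W)$ be Hecke central. There is $c\in\CC$ such that $[T_a,T_b]\xi=c\,[T_a,T_b]$ for all $a,b\in S$.
\end{proposition}
\begin{proof}
  Fix non-commuting $s,t\in S$, and put $X=[T_s,T_t]=T_{st}-T_{ts}$ and $c=(X\xi)(st)$. The Coxeter graph is connected and has at least three vertices, so some third letter is adjacent to $s$ or $t$. Interchanging $s$ and $t$ only changes the sign of $X$, so in either case Lemma \ref{lem:support} provides $J\subsetneq S$ such that $X$ and $X\xi$ are supported on $W_J$.

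  Let $Y=[T_a,T_b]$. If $a$ and $b$ commute, then $Y=0$ and there is nothing to prove. Otherwise, the same reasoning provides $K\subsetneq S$ such that $Y$ and $Y\xi$ are supported on $W_K$.

  Choose a walk $s_1,\dotsc,s_m$ in the Coxeter graph that visits every vertex and has $s_1\notin J$ and $s_m\notin K$. Then $w=s_1\dotsm s_m$ starts only with $s_1$ and ends only with $s_m$, and no element of $S$ commutes with all its letters. By Lemma \ref{lem:no-cancellation},
  \begin{gather}
    \label{eq:lengths}
    |vwv'|=|v|+|w|+|v'|
    \qquad\text{for all } v\in W_J \text{ and } v'\in W_K.
  \end{gather}
  Hence $T_vT_wT_{v'}=T_{vwv'}$ for such $v$ and $v'$. Moreover, the map $(v,v')\mapsto vwv'$ is injective on $W_J\times W_K$. Indeed, $v_1wv_1'=v_2wv_2'$ implies $w=(v_2^{-1}v_1)\,w\,(v_1'(v_2')^{-1})$, and then \eqref{eq:lengths} forces $v_1=v_2$ and $v_1'=v_2'$.

  Since $\xi$ commutes with $T_wY$, we have $XT_w(Y\xi)=(X\xi)T_wY$. By the previous paragraph, evaluating both sides at $vwv'$ gives
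  \begin{gather*}
    X(v)\,(Y\xi)(v')=(X\xi)(v)\,Y(v')
    \qquad\text{for all } v\in W_J \text{ and } v'\in W_K.
  \end{gather*}
  For $v=st$ this reads $Y\xi=cY$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:factoriality} and \ref{thm:central-vectors}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:central-vectors}]
  The vector $\delta_e$ is central, and so are Hecke eigenvectors by Lemma \ref{lem:eigenvectors}. Conversely, let $\xi\in E\subset c_0(W)$ be central and take $c$ from Proposition \ref{prop:commutators}. The central vector $\theta=\xi-c\delta_e$ is annihilated by every $[T_a,T_b]$, and hence so is the subspace $\cH\theta=\theta\cH$ of $E$. Thus the left multiplications by $T_s$, $s\in S$, commute on $\cH\theta$. Each of these finitely many operators satisfies a quadratic equation with distinct roots, so $\cH\theta$ is the direct sum of their joint eigenspaces. In particular, $\theta$ is a sum of Hecke eigenvectors belonging to $E$.
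\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factoriality}]
  Regard $\cH$ as acting on $\ell^r(W)$ from the left, so that $\cN=\cN_\qm^r(W)=\cH''$ has centre $\cH'\cap\cH''$. For a bounded operator $y$ on $\ell^r(W)$, let $y^\top$ be its transpose on $\ell^{r'}(W)$. Observe that $\vepsm\in\tilde C$ if and only if $\eta_\vepsm$ belongs to $\ell^{\tilde r}(W)=\ell^r(W)\cap\ell^{r'}(W)$. In this case $0<\langle\eta_\vepsm,\eta_\vepsm\rangle<\infty$, and
  \begin{gather*}
    P_\vepsm\theta=\frac{\langle\theta,\eta_\vepsm\rangle}{\langle\eta_\vepsm,\eta_\vepsm\rangle}\,\eta_\vepsm
  \end{gather*}
  defines a bounded projection of $\ell^r(W)$ onto $\CC\eta_\vepsm$. By \eqref{eq:symmetry}, eigenvectors of different weights pair to zero, so $P_\vepsm P_{\vepsm'}=0$ for $\vepsm\neq\vepsm'$.

  We first check that $P_\vepsm$ lies in the centre of $\cN$. By \eqref{eq:symmetry} we have $T_sP_\vepsm=\chi_\vepsm(T_s)P_\vepsm=P_\vepsm T_s$, so $P_\vepsm\in\cH'$. If $y\in\cH'$, then $y^\top$ commutes with each $T_s$ on $\ell^{r'}(W)$, again by \eqref{eq:symmetry}. Lemma \ref{lem:eigenvectors} therefore gives scalars $\alpha,\beta$ with $y\eta_\vepsm=\alpha\eta_\vepsm$ and $y^\top\eta_\vepsm=\beta\eta_\vepsm$. Pairing with $\eta_\vepsm$ shows that $\alpha=\beta$. Hence $yP_\vepsm=\alpha P_\vepsm=P_\vepsm y$, which proves $P_\vepsm\in\cH''$.

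  Next, let $z$ lie in the centre of $\cN$ and put $\xi=z\delta_e\in\ell^r(W)$. Right multiplications belong to $\cH'$, so $z$ commutes with both actions of $\cH$. Thus $T_w\xi=z\delta_w=\xi T_w$ for all $w\in W$. So $\xi$ is Hecke central, and it determines $z$ because the vectors $\delta_w$ span a dense subspace. Moreover,
  \begin{gather*}
    (z^\top\delta_e)(w)=\langle z\delta_w,\delta_e\rangle=\langle T_w\xi,\delta_e\rangle=\xi(w^{-1}),
  \end{gather*}
  so $\xi$ also belongs to $\ell^{r'}(W)$. By Theorem \ref{thm:central-vectors} for $E=\ell^{\tilde r}(W)$, it is a linear combination of $\delta_e$ and the vectors $\eta_\vepsm=\langle\eta_\vepsm,\eta_\vepsm\rangle P_\vepsm\delta_e$ with $\vepsm\in\tilde C$. Since central elements are determined by their value at $\delta_e$, the centre of $\cN$ is spanned by $1$ and the projections $P_\vepsm$.

  Put $P=1-\sum_{\vepsm\in\tilde C}P_\vepsm$, which is non-zero because $\ell^r(W)$ is infinite dimensional. Then $M=P\cN$ has centre $\CC P$, while $P_\vepsm\cN=P_\vepsm\cN P_\vepsm=\CC P_\vepsm$ because $P_\vepsm$ has rank one. This is the asserted decomposition, and $\cN$ is a factor if and only if $\tilde C$ is empty. Finally, if $\qm\in(0,1]^S$, then $|q_{w,\vepsm}|\geq q_w$ for all $w$ and $\vepsm$, with equality for $\vepsm=(1,\dotsc,1)$. So $\tilde C$ is empty exactly when $\sum_{w\in W}q_w^{\tilde r/2}=\infty$.
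\end{proof}

\end{document}
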